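\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qs}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}

\title{Differential algebraicity of quadrant walks via formal invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardi, Bousquet-M\'elou and Raschel showed that nine models of quadrant
walks with a non-D-finite generating function are nevertheless differentially
algebraic in all three variables. Their proof and its later extensions rest on
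analytic continuation, on elliptic functions, and on the way these functions
depend on their periods.

We give a short, self-contained proof that uses only polynomials and formal
power series. One lemma, proved order by order in the length variable, turns
congruences modulo the kernel into differential equations. It follows that the
generating function lies in a finitely generated field that is closed under
the three partial derivatives.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix a set of steps $\cS\subset\{-1,0,1\}^2$, called a \emph{model}. Let
$q(i,j;n)$ count the walks with $n$ steps in $\cS$ that go from the origin to
$(i,j)$ without leaving $\mathbb N^2$, and let
\[
Q(x,y)=Q(x,y;t)=\sum_{i,j,n\ge0}q(i,j;n)\,x^iy^jt^n .
\]
This series is D-finite for 23 of the 79 essentially distinct models. The main
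theorem of Bernardi, Bousquet-M\'elou and Raschel~\cite[Sec.~5]{BBMR16} states
that for nine of the others, listed in Table~\ref{tab}, it is still
\emph{D-algebraic}: in each of the variables $x$, $y$ and $t$, it satisfies a
non-trivial polynomial differential equation with coefficients in $\qs$.

Their proof, given in full in~\cite{BBMR21}, begins with an algebraic step. A
\emph{decoupling} identity turns the functional equation of the walks into a
pair of \emph{invariants}, in the sense of Tutte~\cite{Tut95}. The rest is
analytic. The series is continued to a domain bounded by a quartic curve. It
is then expressed through a conformal map built from two Weierstrass
functions~\cite{FIM99,Ras12}, thanks to a uniqueness theorem for boundary
value problems. Finally, the dependence on $t$ is controlled with modular
forms. Later proofs for the variables $x$ and $y$ work on an elliptic
uniformization of the kernel curve~\cite{DHRS18,HS21,EP22}. Dreyfus'
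treatment of the variable $t$ for weighted models~\cite{Dre23} uses this
uniformization together with results of~\cite{BBMR21} on Weierstrass'
function.

Can one stay with formal series throughout? We show that one can, and that the
proof is then short.
\begin{itemize}
\item We first prove a \emph{splitting lemma}, by expanding in $t$. It implies
  that all invariants are polynomials in a single one, and this already gives
  differential equations in $x$ and $y$ (Section~\ref{sec:inv}).
\item We then correct $\partial/\partial t$ so that it acts modulo the kernel.
  This only involves polynomials (Section~\ref{sec:t}).
\item Combining the two, we get a closed differential system, and hence the
  theorem for all nine models and all three variables (Theorem~\ref{thm:DA},
  Section~\ref{sec:DA}).
\end{itemize}
The only result on walks that we assume is the elementary
equation~\eqref{eq:func} below. The other tools come from a first course in
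algebra.

Several ideas are borrowed. Decoupling functions and the resulting invariants
are those of~\cite{BBMR16,BBMR21}, and the second paper derives explicit
equations in $y$ from its analytic solution. Defining invariants by a
divisibility of formal series, and proving an invariant lemma in that setting,
follows Bousquet-M\'elou~\cite{BM23}. Differential systems in the size
variable were extracted from invariants, for coloured maps,
in~\cite{Tut95,BBM17}. Derivations in $t$ that preserve elliptic functions go
back to Frobenius and Stickelberger~\cite{FS82}; they were used to prove
negative results on walks in~\cite{DH21,Har25}. Lemma~\ref{lem:H} adapts the
classical finiteness argument behind Picard--Fuchs equations. Lastly,
Buchacher and Hardouin have announced a differential analogue of Tutte's
method~\cite{BH26}. We have not been able to compare it with the present
argument, and there may be some overlap.

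\medskip
Let us fix the basic objects. The \emph{kernel} of the model is
\[
K=xy\Big(t\sum_{(i,j)\in\cS}x^iy^j-1\Big)
 =a(x)y^2+b(x)y+c(x)=\wt a(y)x^2+\wt b(y)x+\wt c(y).
\]
Put $R(x)=c(x)Q(x,0)$ and $S(y)=\wt c(y)Q(0,y)$. Removing the last step of a
walk gives~\cite{BMM10}
\begin{equation}\label{eq:func}
K\,Q(x,y)=R(x)+S(y)-R(0)-xy .
\end{equation}
Subscripts $x,y,t$ denote partial derivatives. The discriminants $d=b^2-4ac$
and $\wt d=\wt b^{\,2}-4\wt a\wt c$ satisfy
\begin{equation}\label{eq:disc}
K_y^2=d+4aK,\qquad K_x^2=\wt d+4\wt aK .
\end{equation}
At $t=0$ we have $K=-xy$, $d=x^2$ and $\wt d=y^2$.

\medskip
\noindent{\bf Notation.} Let $\Lambda=\qs((t))$ be the field of Laurent series
in $t$, and let
\[
\cX_0=\qs[[x]]((t)),\qquad \cY_0=\qs[[y]]((t)),\qquad
\cO=\qs[[x,y]]((t)),\qquad \cR=\cO[1/x,1/y].
\]
We view elements of $\cR$ as Laurent series in $x$ and $y$ with coefficients
in $\Lambda$; the words \emph{coefficient} and \emph{pole} refer to this
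expansion. We write $u\equiv v$ when $u-v\in K\cR$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A formal invariant method}\label{sec:inv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on $\cS$ is one of the models of Table~\ref{tab}. They are numbered
as in~\cite{BBMR16}. We have reflected \#5 and \#9 in the diagonal, which only
exchanges $x$ and $y$ in $Q$. Each row of the table records an identity
\begin{equation}\label{eq:dec}
xy-F(x)-G(y)=M\cdot\Big(\sum_{(i,j)\in\cS}x^iy^j-\frac1t\Big)=\frac{M}{txy}\,K,
\end{equation}
which is checked by expanding. Thus $xy\equiv F+G$. We also read from the
table that:
\begin{itemize}
\item the polynomials $a,c,\wt a,\wt c$ are non-zero;
\item $G$ has a simple pole at $y=0$, with residue $\pm1$;
\item if ${\swarrow}\in\cS$ then $F$ has no pole at $x=0$, and if
  ${\swarrow}\notin\cS$ then ${\leftarrow}\in\cS$.
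\end{itemize}
Nothing else about the models will be used.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|c|c|c|}
\hline
\# & Steps & $F(x)$ & $G(y)$ & $M$\\
\hline
1 & $\uparrow\ \rightarrow\ \leftarrow\ \swarrow$
  & $Tx-x^2-1$ & $-\frac1y$ & $x$\\
2 & $\uparrow\ \rightarrow\ \nwarrow\ \swarrow$
  & $Tx-x^2$ & $-y-\frac1y$ & $x$\\
3 & $\uparrow\ \nearrow\ \downarrow\ \leftarrow$
  & $T-\frac1x$ & $-y-\frac1y$ & $1$\\
4 & $\uparrow\ \rightarrow\ \searrow\ \leftarrow$
  & $\frac1{x^2}-\frac Tx+1-x$ & $\frac1y+Ty-y^2$ & $y-\frac1x$\\
5 & $\uparrow\ \rightarrow\ \nearrow\ \swarrow\ \downarrow$
  & $\frac{x(T-x)}{1+x}$ & $-\frac1y$ & $\frac x{1+x}$\\
6 & $\uparrow\ \leftarrow\ \nearrow\ \swarrow\ \downarrow$
  & $\frac{Tx-1}{1+x}$ & $-\frac1y$ & $\frac x{1+x}$\\
7 & $\uparrow\ \rightarrow\ \nwarrow\ \leftarrow\ \swarrow$
  & $Tx-x^2-1$ & $-y-\frac1y$ & $x$\\
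8 & $\uparrow\ \rightarrow\ \downarrow\ \leftarrow\ \nearrow$
  & $T-x-\frac1x$ & $-y-\frac1y$ & $1$\\
9 & $\uparrow\ \rightarrow\ \leftarrow\ \nwarrow\ \searrow$
  & $-\frac1{x^2}+\frac Tx+(1+T)x-x^2$ & $\sigma^2-T\sigma-y-\frac1y$
  & $\frac{xy+1/x+\sigma-T}{1+y}$\\
\hline
\end{tabular}
\caption{The nine models and their decoupling identities. Here $T=1/t$ and
$\sigma=\frac{T-y}{1+y}$.}
\label{tab}
\end{table}

\subsection{Invariants}

\begin{defn}
Let $\cY=\cY_0[1/y]$. Let $\cX=\cX_0$ if ${\swarrow}\in\cS$, and
$\cX=\cX_0[1/x]$ otherwise. A \emph{pair of invariants} is a pair
$(f,g)\in\cX\times\cY$ such that $f\equiv g$.
\end{defn}

Set
\[
I(x)=\varepsilon\big(F(x)-R(x)+R(0)\big)-\kappa,\qquad
J(y)=\varepsilon\big(S(y)-G(y)\big)-\kappa,
\]
where $\varepsilon=\pm1$ and $\kappa\in\Lambda$ are chosen so that
$J=1/y+O(y)$. Equation~\eqref{eq:func} becomes
\begin{equation}\label{eq:Q}
KQ=\varepsilon(J-I)+F+G-xy .
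\end{equation}
By~\eqref{eq:dec}, $(I,J)$ is a pair of invariants.

The derivation
\[
\delta=K_y\,\partial_x-K_x\,\partial_y
\]
kills $K$, so it can be applied to both sides of a congruence.
Differentiating the two identities~\eqref{eq:disc} in $x$ and in $y$
respectively gives $\delta K_y\equiv d_x/2$ and
$\delta K_x\equiv-\wt d_y/2$. Hence, for $f=f(x)$ and $g=g(y)$,
\begin{equation}\label{eq:L}
\delta(K_yf+K_xg)\equiv Lf-\wt Lg,\qquad\text{where}\quad
Lf=d\,f_x+\tfrac12d_xf,\quad \wt Lg=\wt d\,g_y+\tfrac12\wt d_y\,g .
\end{equation}

\subsection{The splitting lemma and the invariant lemma}

\begin{lem}[Splitting lemma]\label{lem:split}
For each $h\in\cO$ there is a unique pair
$(f_h,g_h)\in\cX\times y^{-1}\cY_0$ such that
\[
h\equiv K_yf_h+K_xg_h .
\]
\end{lem}

\begin{proof}
\emph{A splitting without poles.} Consider the $\qs[[t]]$-linear map
\begin{align*}
\qs[[t]]\times\qs[[x,t]]\times\qs[[y,t]]\times\qs[[x,y,t]]
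 &\longrightarrow\qs[[x,y,t]],\\
(\mu,f,g,H)&\longmapsto\mu+K_yf+K_xg+KH .
\end{align*}
Modulo $t$ it is $\mu-xf-yg-xyH$, which is a bijection. Solving order by order
in $t$, we see that the map itself is a bijection. Moreover
$K\cR\cap\cO=K\cO$, because $x$ and $y$ are primes of $\cO$ that do not divide
$K$. Thus every $h\in\cO$ satisfies
\begin{equation}\label{eq:reg}
h\equiv\mu+K_yf+K_xg\qquad\text{for a unique }
(\mu,f,g)\in\Lambda\times\cX_0\times\cY_0 .
\end{equation}

\emph{Existence.} By~\eqref{eq:reg}, it is enough to treat $h=1$. Let $m$ be
the order of $c(x)=K(x,0)$ at $x=0$. If $m>0$, then ${\swarrow}\notin\cS$ and
${\leftarrow}\in\cS$, so $\wt c(y)=K(0,y)$ has a simple zero at $0$. Therefore,
whatever the value of $m$, the series
\[
\Gamma=\frac{xc_x}{c}+m\Big(\frac{y\wt c_y}{\wt c}-1\Big)\in\qs[[x,y]]
\]
equals $xc_x/c$ at $y=0$, equals $my\wt c_y/\wt c$ at $x=0$, and has constant
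term $m$. It follows that
\[
h_0=\frac{xK_x+myK_y-\Gamma K}{xy}
\]
lies in $\qs[[x,y,t]]$. At $t=0$ it equals $\Gamma-m-1$, so its constant term
is $-1$. The decomposition~\eqref{eq:reg} of $h_0$ thus has
$\mu=-1+O(t)\ne0$, and it reads
\[
\mu\equiv K_y\,(m/x-f)+K_x\,(1/y-g).
\]
Dividing by $\mu$ gives a pair $(f_1,g_1)$ for $h=1$. Note that $g_1$ does
have a pole.

\emph{Uniqueness.} Suppose that $K_yf+K_xg\equiv0$, with $f\in\cX$ and
$g\in y^{-1}\cY_0$. Choose $\mu\in\Lambda$ such that $\hat g=g-\mu g_1$ has no
pole, and put $\hat f=f-\mu f_1$. Then
\begin{equation}\label{eq:hat}
\mu+K_y\hat f+K_x\hat g\equiv0 .
\end{equation}
We claim that $\hat f$ has no pole either. If ${\swarrow}\in\cS$, this holds by
definition of $\cX$. Otherwise $K(0,0)=0$ and $K_y(0,0)=t$, so $K(x,Y)=0$ for
some $Y\in x\Lambda[[x]]$, and $Y\neq0$ since $c\ne0$. Setting $y=Y$
turns~\eqref{eq:hat} into an equality in $\Lambda((x))$. As $K_y(x,Y)$ is
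invertible in $\Lambda[[x]]$, the claim follows. Uniqueness in~\eqref{eq:reg}
now gives $\mu=\hat f=\hat g=0$, and so $f=g=0$.
\end{proof}

\begin{lem}[Invariant lemma]\label{lem:inv}
Let $f\in\cX$ and $g\in\cY$.
\begin{enumerate}
\item[\rm(i)] If $f\equiv g$, then $f=P(I)$ and $g=P(J)$ for some polynomial
  $P\in\Lambda[z]$.
\item[\rm(ii)] If $K_yf+K_xg\equiv0$, then $f=P(I)I_x$ and $g=P(J)J_y$ for
  some polynomial $P\in\Lambda[z]$.
\end{enumerate}
The coefficients of $P$ lie in the field generated by the coefficients of $J$
and by the $[y^n]g$, with $n\le0$ in case {\rm(i)} and $n\le-2$ in case
{\rm(ii)}.
\end{lem}

\begin{proof}
(i) Since $J^n=y^{-n}+\cdots$, a unitriangular linear system determines $P$
such that $g-P(J)=O(y)$. As $P(I)\equiv P(J)$, we may subtract this pair and
assume that $g=O(y)$. Applying $\delta$ gives $K_yf_x+K_xg_y\equiv0$, so
$f_x=g_y=0$ by Lemma~\ref{lem:split}. Thus $g=0$, and $f$ is an element of
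$\Lambda$ congruent to $0$. By~\eqref{eq:reg}, $f=0$.

(ii) Since $-J^nJ_y=y^{-n-2}+\cdots$, a unitriangular system determines $P$
such that $g-P(J)J_y$ has at most a simple pole. Applying $\delta$ to
$I\equiv J$ gives $K_yI_x+K_xJ_y\equiv0$. Therefore
\[
K_y\big(f-P(I)I_x\big)+K_x\big(g-P(J)J_y\big)\equiv0,
\]
and both brackets vanish by Lemma~\ref{lem:split}.

The last assertion follows from the way $P$ was constructed.
\end{proof}

Squaring $K_yI_x\equiv-K_xJ_y$ shows that $(d\,I_x^2,\ \wt d\,J_y^2)$ is a pair
of invariants. Hence there is a polynomial $P$ such that
\begin{equation}\label{eq:A}
d\,I_x^2=P(I),\qquad \wt d\,J_y^2=P(J).
\end{equation}
These are differential equations for $R(x)$ in $x$ and for $S(y)$ in $y$.

\medskip
\noindent{\bf Example.} For model \#3 we have $J=1/y+y+tyQ(0,y)$. Expanding at
$y=0$ gives
\[
\big((t-y+ty^2)^2-4t^2y^3\big)J_y^2
=t^2J^4-2tJ^3+\big(1-4t^2-6t^3Q(0,0)\big)J^2+\lambda_1J+\lambda_0
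\]
for some $\lambda_0,\lambda_1\in\Lambda$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differentiating in $t$ modulo the kernel}\label{sec:t}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The derivation $\partial_t$ does not preserve congruences, so we must correct
it. In this section we work in the ring
\[
\cC=\qs(t)[x,y]/(K).
\]
An equality in $\cC$ implies the corresponding congruence in $\cR$. As a
polynomial in $t$, the kernel has degree one and coprime coefficients. So it
is irreducible, and $\cC$ is a domain. The computation~\eqref{eq:L} is valid
in its field of fractions.

\begin{lem}\label{lem:D}
There exist $\alpha,\beta,\rho\in\qs(t)[x]$,
$\ \wt\alpha,\wt\beta,\wt\rho\in\qs(t)[y]$ and $\eta\in\qs(t)[x,y]$ such that
the derivations
\[
D=\partial_t+\alpha\,\partial_x+(\wt\alpha+\eta K_x)\,\partial_y,\qquad
\wt D=D+\eta\delta=\partial_t+(\alpha+\eta K_y)\,\partial_x+\wt\alpha\,\partial_y
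\]
map $K$ to a polynomial multiple of $K$, and satisfy on $\cC$
\[
DK_y=\beta K_y,\qquad \wt DK_x=\wt\beta K_x,\qquad
D\delta-\delta D=\rho\,\delta,\qquad \delta\eta=\rho-\wt\rho .
\]
\end{lem}

\begin{proof}
We first show that $K_x$ and $K_y$ generate the unit ideal of $\cC$. If not,
the Nullstellensatz provides a common zero $(x_0,y_0)$ of $K,K_x,K_y$ that is
algebraic over $\qs(t)$. Differentiating $K(x_0,y_0)=0$ in $t$ shows that
$K_t$ vanishes there too. As $tK_t-K=xy$, one coordinate is zero. Suppose that
$x_0=0$. Then $\wt c(y_0)=0$, so $y_0$ is an algebraic number. The equation
$K_x(0,y_0)=0$ has the form $\gamma t-y_0=0$ with $\gamma$ an algebraic
number, so $y_0=0$. Symmetrically, $y_0=0$ implies $x_0=0$. But $K$ and $K_y$
do not both vanish at the origin, because $\cS$ contains $\swarrow$ or
$\leftarrow$.

Next, for each monic irreducible factor $\pi$ of $d$ in $\qs(t)[x]$, the
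derivative $\pi_x$ is invertible modulo $\pi$. By the Chinese remainder
theorem, we can choose $\alpha$ such that every $\pi$ divides
$\pi_t+\alpha\pi_x$. Then
\[
d_t+\alpha\, d_x=2\beta d\qquad\text{for some }\beta\in\qs(t)[x].
\]
Applying $\partial_t+\alpha\partial_x$ to $4aK=K_y^2-d$, we see that
$a(K_t+\alpha K_x)$ lies in the ideal $(K,K_y)$. Now $a$ is invertible modulo
this ideal: indeed $(a,K,K_y)$ contains $a$, $b$ and $c$, which are coprime
since $K$ is irreducible. So $K_y$ divides $K_t+\alpha K_x$ in $\cC$. Define
$\wt\alpha$ and $\wt\beta$ symmetrically, so that $K_x$ divides
$K_t+\wt\alpha K_y$. Then $K_t+\alpha K_x+\wt\alpha K_y$ is divisible by $K_x$
and by $K_y$, hence by their product, thanks to the first paragraph. Write it
as $-\eta K_xK_y$. This means that $DK=\wt DK=0$ in $\cC$.

Applying $D$ to $K_y^2=d$ gives $2K_y\,DK_y=2\beta K_y^2$, that is,
$DK_y=\beta K_y$. Put $\rho=\beta-\alpha_x$. The derivation
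$D\delta-\delta D-\rho\delta$ of $\cC$ kills $t$ and $x$. It therefore kills
$y$, which is algebraic over $\qs(t,x)$, and so it is zero. Symmetrically,
$\wt DK_x=\wt\beta K_x$ and $\wt D\delta-\delta\wt D=\wt\rho\,\delta$, with
$\wt\rho=\wt\beta-\wt\alpha_y$. Since $\wt D=D+\eta\delta$, subtracting the two
commutators gives $\delta\eta=\rho-\wt\rho$.
\end{proof}

Thus $\delta\eta$ is the sum of a polynomial in $x$ and a polynomial in $y$.
We now consider all elements with this property.

\begin{defn}
Let $\cH$ be the $\qs(t)$-vector space of all $h\in\cC$ such that
$\delta h=p-q$ for some $p\in\qs(t)[x]$ and $q\in\qs(t)[y]$. For each $h\in\cH$
we fix such a pair $(p,q)$, and set $h^*=Dh-\eta q$.
\end{defn}

\begin{lem}\label{lem:H}
The space $\cH$ contains $\eta$ and is closed under $h\mapsto h^*$. It
contains $\cH_0=K_y\,\qs(t)[x]+K_x\,\qs(t)[y]$ as a subspace of finite
codimension.
\end{lem}

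\begin{proof}
By Lemma~\ref{lem:D}, we have $\eta\in\cH$ and
\[
\delta h^*=(D-\rho)(p-q)-(\rho-\wt\rho)q-\eta\,\delta q
=(D-\rho)p-(\wt D-\wt\rho)q .
\]
Since $D$ preserves $\qs(t)[x]$ and $\wt D$ preserves $\qs(t)[y]$, this shows
that $h^*\in\cH$.

By~\eqref{eq:L}, $\delta$ maps $\cH_0$ onto $L\,\qs(t)[x]+\wt L\,\qs(t)[y]$.
This space has finite codimension in $\qs(t)[x]+\qs(t)[y]$, because $Lx^n$ has
degree exactly $n+\deg d-1$, and likewise for $\wt L$. It remains to see that
$\ker\delta$ has finite dimension. An element of $\cC$ can be written uniquely
as $u+K_yv$ with $u,v\in\qs(t,x)$, and its image under $\delta$ is
$Lv+K_yu_x$. The first order linear equations $u_x=0$ and $Lv=0$ leave at most
two dimensions over $\qs(t)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential algebraicity}\label{sec:DA}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

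\begin{thm}\label{thm:DA}
For each model of Table~\ref{tab}, the series $Q(x,y;t)$ belongs to a finitely
generated field extension of $\qs$ that is closed under $\partial_x$,
$\partial_y$ and $\partial_t$. Consequently, in each of the three variables,
$Q$ satisfies a non-trivial polynomial differential equation with coefficients
in $\qs$.
\end{thm}

We derive this from a differential system. Its unknowns are $I$, $J$, and the
series $f_h,g_h$ that Lemma~\ref{lem:split} attaches to the elements
$h\in\cH$. Let $k$ be the subfield of $\Lambda$ generated by $t$ and by the
coefficients of $J$ and of all the $g_h$, $h\in\cH$. Put
\[
A=\alpha+d\,f_\eta,\qquad r=\beta+\tfrac12d_xf_\eta,\qquad
\wt A=\wt\alpha+\wt d\,g_\eta,\qquad \wt r=\wt\beta+\tfrac12\wt d_y\,g_\eta .
\]

\begin{prop}\label{prop:system}
The polynomial $P$ of~\eqref{eq:A} lies in $k[z]$. There is a polynomial
$U\in k[z]$ such that
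\begin{equation}\label{eq:B}
I_t+AI_x=U(I),\qquad J_t+\wt AJ_y=U(J).
\end{equation}
For each $h\in\cH$, with $\delta h=p-q$, there are polynomials
$V_h,W_h\in k[z]$ such that
\begin{equation}\label{eq:C}
Lf_h-p=V_h(I),\qquad \wt Lg_h-q=V_h(J),
\end{equation}
and
\begin{equation}\label{eq:E}
\begin{aligned}
(\partial_t+A\partial_x+r)f_h-pf_\eta-f_{h^*}&=W_h(I)\,I_x,\\
(\partial_t+\wt A\partial_y+\wt r\,)g_h-qg_\eta-g_{h^*}&=W_h(J)\,J_y .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Apply $\delta$ to $h\equiv K_yf_h+K_xg_h$. By~\eqref{eq:L} we get
$Lf_h-p\equiv\wt Lg_h-q$, and Lemma~\ref{lem:inv}(i) gives~\eqref{eq:C}.

Now consider the derivation $\nabla=D+K_yf_\eta\,\delta$ of $\cR$. It
preserves congruences. Since $\eta\equiv K_yf_\eta+K_xg_\eta$, we have for all
$u\in\cR$
\[
\nabla u=Du+K_yf_\eta\,\delta u\equiv\wt Du-K_xg_\eta\,\delta u .
\]
Using the first form for $f\in\cX$ and $K_y$, and the second for $g\in\cY$ and
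$K_x$, we find
\[
\nabla f\equiv f_t+Af_x,\qquad \nabla K_y\equiv rK_y,\qquad
\nabla g\equiv g_t+\wt Ag_y,\qquad \nabla K_x\equiv\wt rK_x .
\]
Hence $\nabla$ turns the pair $(I,J)$ into another pair of invariants, and
Lemma~\ref{lem:inv}(i) gives~\eqref{eq:B}.

Next we compute $\nabla h$ in two ways. The splitting of $h$ gives
\[
\nabla h\equiv K_y\,(\partial_t+A\partial_x+r)f_h
 +K_x\,(\partial_t+\wt A\partial_y+\wt r\,)g_h .
\]
On the other hand, $Dh=h^*+\eta q$, and the splittings of $h^*$ and $\eta$
give
\[
\nabla h\equiv h^*+\eta q+K_yf_\eta\,(p-q)
\equiv K_y\,(f_{h^*}+pf_\eta)+K_x\,(g_{h^*}+qg_\eta).
\]
Subtracting and applying Lemma~\ref{lem:inv}(ii), we obtain~\eqref{eq:E}.

It remains to show that the four polynomials have coefficients in $k$. In the
equations in $y$, all terms on the left-hand sides visibly lie in $k((y))$,
except for $J_t$ in~\eqref{eq:B} and $\partial_tg_h$ in~\eqref{eq:E}. But
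$J_t=O(y)$ and $\partial_tg_h=O(1/y)$. So these two terms do not contribute to
the coefficients that determine $U$ and $W_h$, and the last assertion of
Lemma~\ref{lem:inv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DA}]
Inside the field of fractions of $\cR$, let
\[
\mathbb F=k\big(x,\ y,\ I,\ I_x,\ J,\ J_y,\ (f_h,g_h)_{h\in\cH}\big).
\]
It contains $Q$, by~\eqref{eq:Q}.

\emph{The field $\mathbb F$ is closed under the three derivations.} For
$\partial_x$ and $\partial_y$, use~\eqref{eq:C} and the derivatives
of~\eqref{eq:A}. Equations~\eqref{eq:B} and~\eqref{eq:E} show that $J_t$ and
$\partial_tg_h$ lie in $k((y))$, so $k$ is closed under $\partial_t$. They also
show that $I_t$, $J_t$, $\partial_tf_h$ and $\partial_tg_h$ lie in
$\mathbb F$. Hence so do $\partial_tI_x=\partial_xI_t$ and
$\partial_tJ_y=\partial_yJ_t$.

\emph{The field $\mathbb F$ is finitely generated.} The pair $(f_h,g_h)$
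depends $\qs(t)$-linearly on $h$, and is a pair of polynomials over $\qs(t)$
when $h\in\cH_0$. By Lemma~\ref{lem:H}, finitely many $h$ thus suffice in the
definitions of $k$ and $\mathbb F$. We are left with showing that the
coefficients of $J$ and of these $g_h$ lie in a finitely generated field.

Let $ey^s$ be the lowest term of $\wt d$, so that $s\le2$, and write
$J=1/y+\sum_{n\ge1}J_ny^n$. By~\eqref{eq:A}, the leading term of $P$ is
$ez^{4-s}$. The coefficient of $y^{n+s-3}$ in $\wt d\,J_y^2=P(J)$ reads
\[
-2n\,eJ_n+\cdots=(4-s)\,eJ_n+\cdots,
\]
where the dots only involve $J_1,\dots,J_{n-1}$ and the coefficients of
$\wt d$ and $P$. So all the $J_n$ lie in the field generated by $t$ and the
coefficients of $P$. Similarly, $\wt Ly^n=(n+s/2)\,ey^{n+s-1}+O(y^{n+s})$. So
for $n\ge1$, equation~\eqref{eq:C} expresses $[y^n]g_h$ rationally in terms of
$t$, the earlier coefficients of $g_h$, and the coefficients of $V_h$ and $J$.
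Therefore $k$ is generated by $t$, the coefficients of $P$ and, for finitely
many $h$, the coefficients of $V_h$ together with $[y^{-1}]g_h$ and
$[y^0]g_h$.

Finally, let $N$ be the transcendence degree of $\mathbb F$ over $\qs$, and
let $\partial$ be one of $\partial_x,\partial_y,\partial_t$. The $N+1$ series
$Q,\partial Q,\dots,\partial^NQ$ lie in $\mathbb F$, so they are algebraically
dependent over $\qs$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final comments}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{itemize}
\item The following analogy, which plays no role in the proof, may help
  readers of~\cite{BBMR16,BBMR21}. The derivation $\delta$ corresponds to
  differentiation in the uniformizing variable, and~\eqref{eq:A} to the
  differential equation of an elliptic function. The series $K_xg_1$, obtained
  by splitting the constant~$1$, stands in for Weierstrass' zeta function.
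  Equations~\eqref{eq:B} and~\eqref{eq:E} replace the formulas of~\cite{FS82}
  for derivatives with respect to the periods.
\item The analytic method yields more than the theorem reproved here. It gives
  closed forms for $Q$, and it extends to all weighted models with a
  decoupling function~\cite{Dre23}. Our argument relies on the three
  properties listed after~\eqref{eq:dec}. Can it be adapted to decoupling
  functions with arbitrary poles?
\item Expanding Proposition~\ref{prop:system} at $y=0$ gives a first order
  rational differential system in $t$ for the finitely many generators of $k$.
  We have not carried out the elimination that would lead to a single equation
  for $Q(0,0)$. What is the minimal order of such an equation?
\end{itemize}

\end{document}
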